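\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks, linkcolor=black, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\td}{td}
\setlist[enumerate]{label=(\roman*)}

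\title[Everywhere independent holomorphic 1-forms]{Everywhere independent holomorphic 1-forms and the topology of K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a compact K\"ahler manifold of dimension $n$ and let $g\geq n-2$. We prove that $X$ has $g$ everywhere linearly independent holomorphic 1-forms if and only if it is a $C^\infty$-fiber bundle over a real torus of dimension $2g-1$, if and only if it has a $g$-dimensional space of holomorphic 1-forms whose Aomoto complexes are exact on all finite \'etale covers. We also classify these manifolds. The case $(n,g)=(3,1)$ is Pietig's theorem on Kotschick's conjecture. The range is optimal: for every $g\leq n-3$, and in particular for a single form on a fourfold, the third condition implies neither of the other two.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
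\tableofcontents

\section{Introduction}
Let $X$ be a compact connected K\"ahler manifold of dimension $n$ and let $g\geq1$. Consider the following conditions.
\begin{enumerate}
\item[$(A_g)$] There are $g$ holomorphic 1-forms on $X$ that are linearly independent at every point.
\item[$(B_g)$] There are $2g-1$ closed real 1-forms on $X$ that are linearly independent at every point.
\item[$(C_g)$] There is a $g$-dimensional subspace $W\subset H^0(X,\Omega^1_X)$ such that for every non-zero $\omega\in W$ and every finite \'etale cover $\tau\colon X'\to X$, the Aomoto complex $(H^\bullet(X',\C),\wedge\tau^*\omega)$ is exact.
\end{enumerate}
By Tischler's argument \cite{Tis70}, $(B_g)$ holds if and only if $X$ is a $C^\infty$-fiber bundle over $(S^1)^{2g-1}$. Kotschick \cite{Kot22} conjectured that $(A_1)$ and $(B_1)$ are equivalent. Condition $(C_1)$ is due to Schreieder \cite{Sch21}, who showed that it follows from $(B_1)$.

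The three conditions with $g=1$ are equivalent for surfaces \cite{Sch21}, for projective threefolds by Hao and Schreieder \cite{HS21}, and for K\"ahler threefolds by Pietig \cite[Thm.~1.2]{Pie25}. On the other hand, Corr\^ea, Koll\'ar, Schreieder and Wang found projective fivefolds for which $(B_1)\not\Rightarrow(A_1)$ \cite{CKSW26a} and for which $(C_1)\not\Rightarrow(B_1)$ \cite[Thm.~3]{CKSW26b}. We show that the threefold theorem extends to all dimensions, and that the quantity which has to be small is $n-g$.

\begin{theorem}\label{thm:main}
Let $X$ be a compact connected K\"ahler manifold of dimension $n$, and let $g\geq\max\{1,n-2\}$. Then $(A_g)\Leftrightarrow(B_g)\Leftrightarrow(C_g)$. Moreover, if $W$ is as in $(C_g)$, then no non-zero form in $W$ has a zero.
\end{theorem}

The range cannot be enlarged for any $n$.

\begin{theorem}\label{thm:sharp}
For all $1\leq g\leq n-3$ there is a smooth projective variety of dimension $n$ that satisfies $(C_g)$ but not $(B_g)$, and hence not $(A_g)$. For $(n,g)=(4,1)$ it can be chosen birational to the product of any given smooth projective threefold with any given elliptic curve.
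\end{theorem}

In particular, the equivalence of $(A_1)$, $(B_1)$ and $(C_1)$ holds for all compact K\"ahler $n$-folds if and only if $n\leq3$.

Theorem \ref{thm:main} comes from the following classification, which for $n=3$ is essentially \cite[Thm.~1.4]{Pie25}. A more precise version is Theorem \ref{thm:precise} below.

\begin{theorem}\label{thm:structure}
Let $n\geq3$ and let $(X,W)$ satisfy $(C_{n-2})$. Then there are a finite \'etale cover $X'\to X$ and morphisms of compact K\"ahler manifolds
\[
X'\stackrel{\sigma}{\longrightarrow}X^{min}\longrightarrow Q\longrightarrow T
\]
with the following properties.
\begin{enumerate}
\item $\sigma$ is a sequence of blow-ups along tori of dimension $n-2$. The space $W$ restricts isomorphically onto the space of holomorphic 1-forms of each center.
\item $Q\to T$ is a principal torus bundle, $\dim T\leq2$, and $T$ has non-zero Euler characteristic. The space $W$ is pulled back from $Q$ and restricts injectively to the fibers of $Q\to T$.
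\item If $X$ is not uniruled, then $X^{min}=Q$. If $X$ is uniruled, then one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $X^{min}\to Q$ is a $\PP^1$-bundle;
\item $Q$ is a torus of dimension $n-2$, and $X^{min}\to Q$ is smooth with fibers $\PP^2$ or Hirzebruch surfaces.
\end{enumerate}
\end{enumerate}
\end{theorem}

Manifolds with several everywhere independent 1-forms were classified, under assumptions on minimal models or on the Kodaira dimension, in \cite{CCH,Chu,HWZ,Pie26}. There the absence of zeros is the hypothesis. Here it is the conclusion.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Real and imaginary parts give $(A_g)\Rightarrow(B_g)$, and $(A_g)\Rightarrow(C_g)$ is \cite[Prop.~3.4]{GL87}. By Lemma \ref{lem:admissible}, a space $W$ as in $(C_g)$ is admissible in the sense of Definition \ref{def:admissible}, and $(B_g)$ also yields an admissible space of dimension $g$. So it suffices to show that a non-zero form $\omega$ in an admissible space of dimension $g\geq n-2$ has no zeros.

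After replacing $X$ by $X\times\PP^{g+2-n}$ we have $g=n-2$, and Theorem \ref{thm:precise} gives the conclusion of Theorem \ref{thm:structure}. By (ii), $\omega$ has no zeros on $Q$, and by (iii) it has none on $X^{min}$. If a 1-form has no zeros on a manifold and none on a submanifold, then its pullback to the blow-up has no zeros. By (i), $\omega$ has no zeros on $X'$.
\end{proof}

\begin{corollary}
Let $f\colon X\to A$ be a holomorphic map from a compact K\"ahler manifold to a torus with $\dim A\geq\dim X-2$. If $f$ is homotopic to a $C^\infty$-submersion, then $f$ is a submersion.
\end{corollary}
\begin{proof}
The map $f^*$ is injective on 1-forms, and its image is admissible by Lemma \ref{lem:admissible} (ii). By the proof above, $f^*\omega$ has no zeros for $\omega\neq0$.
\end{proof}

\begin{remark}
Products of the fivefold of \cite{CKSW26a} with tori and projective spaces show that $(B_g)\not\Rightarrow(A_g)$ for $g\leq n-4$. The one case that remains is the implication $(B_g)\Rightarrow(A_g)$ for $g=n-3$. It includes Kotschick's conjecture for fourfolds, and we do not decide it.
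\end{remark}

\subsection{Outline of the argument}
We work over the Albanese torus $A$ of $X$. By a theorem of Pareschi, Popa and Schnell, condition $(C_g)$ forces every summand of the direct image of $\C_X$ on $A$ to be locally constant along a subtorus of dimension at least $g$. Such summands were used to study zeros of 1-forms in \cite{DHL24}. For $g=n-2$ it follows that all Albanese fibers have dimension at most 2, and that $c_1(X)c_2(X)$ pushes forward to zero on $A$. The latter replaces the identity $c_1c_2=0$ used for threefolds in \cite{HS21}.

The bound on the fibers lets us contract $K_X$-negative curves one smooth blow-down at a time. We then distinguish cases according to the general Albanese fiber. If it is not uniruled, we produce a torus action on the minimal model, using Miyaoka's inequality for fibers of general type and the canonical bundle formula for elliptic fibers. We use neither the minimal model program nor the abundance theorem for K\"ahler threefolds, so the proof is also new for $n=3$.

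For Theorem \ref{thm:sharp} we follow \cite{CKSW26b} and blow up an elliptic surface with double fibers. We save one dimension by placing this surface inside the product of an exceptional divisor with an elliptic curve.

\subsection{Conventions and notation}
Manifolds are connected, and a torus is a compact complex torus. We write $e(\cdot)$ for the topological Euler characteristic, $a\colon X\to A=\Alb(X)$ for the Albanese morphism, and $X_y=a^{-1}(y)$, $X_U=a^{-1}(U)$. We identify the holomorphic 1-forms on $X$ and on $A$. The letters $\alpha$ and $h$ denote K\"ahler classes on $X$ and on $A$, and we suppress pullbacks of cohomology classes. We call $X$ \emph{minimal} if $K_X\cdot C\geq0$ for every curve $C$ contracted by $a$.

The volume of a curve $C\subset X$ is $\alpha\cdot C$. Cycles of bounded volume form a compact subset of the Barlet space \cite{Fuj78a}. In particular, its components are compact, and every non-empty set of curves has a member of minimal volume. The components of a limit of rational curves are rational. A rational curve $C$ moves in a family of dimension at least $n-3-K_X\cdot C$.

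\section{Preliminaries}
\subsection{Cohomology jump loci}
Put $\Char(A)=\mathrm{Hom}(\pi_1(A),\C^*)$ and
\[
\Sigma(X)=\{\rho\in\Char(A)\mid H^\bullet(X,a^*\C_\rho)\neq0\}.
\]
For $\xi\in H^1(X,\C)$, let $e^\xi$ be the character $\gamma\mapsto\exp\int_\gamma\xi$.

\begin{theorem}\label{thm:PPS}
Let $X$ be a compact K\"ahler manifold.
\begin{enumerate}
\item \cite{Sai90}, \cite[Thm.~E]{PPS17} The complex $Ra_*\C_X$ is a finite direct sum of shifts of simple perverse sheaves
\[
P_j=q_j^*N_j[\dim F_j]\otimes\C_{\rho_j}.
\]
Here $F_j\subset A$ is a subtorus, $q_j\colon A\to A/F_j$ is the quotient map, $\rho_j$ is a unitary character, and $N_j$ is a simple perverse sheaf with $\chi(A/F_j,N_j)>0$.
\item \cite{Wan16} Every irreducible component of $\Sigma(X)$ contains a point of finite order.
\end{enumerate}
\end{theorem}
By the projection formula, $H^\bullet(A,P_j\otimes\C_\rho)\neq0$ if and only if $\rho\rho_j$ is trivial on $\pi_1(F_j)$. Hence
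\begin{equation}\label{eq:Sigma}
\Sigma(X)=\bigcup_j\rho_j^{-1}\cdot\Char(A/F_j).
\end{equation}

\begin{definition}\label{def:admissible}
A subspace $W\subset H^0(X,\Omega_X^1)$ is \emph{transverse} if the restriction $W\to H^0(F_j,\Omega^1_{F_j})$ is injective for all $j$. It is \emph{admissible} if its pullback to every connected finite \'etale cover is transverse.
\end{definition}
By \eqref{eq:Sigma}, $W$ is transverse if and only if $\Sigma(X)$ contains no set of the form $\{\rho e^{t\omega}\mid t\in\C\}$ with $0\neq\omega\in W$.

\begin{lemma}\label{lem:admissible}
\begin{enumerate}
\item A space $W$ as in $(C_g)$ is admissible.
\item Let $X\to(S^1)^k$ be a submersion, and let $U\subset H^1(X,\R)$ be the pullback of $H^1((S^1)^k,\R)$. If $k\geq2g-1$, then there is an admissible space of dimension $g$. Every space $W$ with $\mathrm{Re}\,W\subset U$ is admissible.
\end{enumerate}
\end{lemma}
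\begin{proof}
(i) Suppose that $0\neq\omega\in W$ and $\{\rho e^{t\omega}\}\subset\Sigma(X')$ for some cover $X'$. By Theorem \ref{thm:PPS} (ii) we may take $\rho$ of finite order, and after a further cover we may take $\rho=1$. For small $t$, the cohomology of $e^{t\omega}$ is computed by a complex with terms $H^i(X',\C)$ and differential $\pm t\omega\wedge(\cdot)+O(t^2)$. By $(C_g)$ this complex is exact for small $t\neq0$, a contradiction.

(ii) For each cover $X'$ and each of its tori $F_j$, let $\mathcal R\subset H^1(X,\R)$ be the space of classes that vanish on $F_j$. It is defined over $\Q$, and it is a complex subspace under $\mathrm{Re}\colon H^0(X,\Omega^1_X)\cong H^1(X,\R)$.

Suppose $U\cap\mathcal R\neq0$. Then this intersection contains the class $\xi$ of a submersion $X\to S^1$. The Wang sequence shows that $\rho_j^{-1}e^{t\xi}\notin\Sigma(X')$ for general $t$, which contradicts \eqref{eq:Sigma}. So $U\cap\mathcal R=0$, which proves the last assertion. As $\dim U=k\geq2g-1$, each $\mathcal R$ has complex codimension at least $g$. There are countably many $\mathcal R$, so a very general $W$ of dimension $g$ meets all of them trivially.
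\end{proof}

\begin{lemma}\label{lem:transverse}
Let $W$ be transverse of dimension $g=n-2\geq1$.
\begin{enumerate}
\item The fibers of $a$ have dimension at most 2. If one of them has dimension 2, then $a$ is surjective and $\dim A=g$.
\item If the support of $P_j$ has dimension at most $g$, then it is a translate of $F_j$, we have $W\cong H^0(F_j,\Omega^1_{F_j})$, and $P_j$ is a shifted local system of rank one and finite order on its support.
\item If $X\to T$ is a surjective morphism to a compact K\"ahler manifold with $e(T)\neq0$, then no non-zero form in $W$ is pulled back from $T$.
\item Suppose that $a$ factors as $X\dashrightarrow M\stackrel{b}{\to}A$, where $M$ is a compact K\"ahler manifold of dimension $m$ and the first map is dominant. Then $\td_{m-i}(M)\cdot\beta=0$ for all $i<g$ and $\beta\in H^{2i}(A,\C)$. In particular,
\begin{equation}\label{eq:c1c2}
K_X\cdot c_2(X)\cdot\beta=0\qquad\text{for all }\beta\in H^{2g-2}(A,\C).
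\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Transversality gives $\dim F_j\geq g$ for all $j$.

(i) If $\dim X_y=k$, then $R^{2k}a_*\C$ has a non-zero stalk at $y$, hence at every point of $y+F_j$ for some $j$. Thus $\dim a^{-1}(y+F_j)\geq k+g$. So $k\leq2$. If $k=2$, then $a(X)=y+F_j$ has dimension $g$, and it equals $A$ because it generates $A$.

(ii) The support is invariant under $F_j$. So $\dim F_j=g$ and $N_j$ is a skyscraper sheaf of rank one. The $j$-th term of \eqref{eq:Sigma} has the largest possible dimension, so it is a component of $\Sigma(X)$. By Theorem \ref{thm:PPS} (ii), $\rho_j$ has finite order on $\pi_1(F_j)$.

(iii) If $\omega$ comes from $T$, then $H^\bullet(T,\C_{e^{t\omega}})$ has Euler characteristic $e(T)\neq0$ for all $t$. It injects into $H^\bullet(X,\C_{e^{t\omega}})$, since multiplication with $\alpha^{n-\dim T}$ followed by pushforward gives a left inverse up to a scalar. Hence $e^{t\omega}\in\Sigma(X)$ for all $t$.

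(iv) Let $L\in\hat A=\Pic^0(A)$ correspond to the unitary character $\rho$. By the argument in (iii) and the Hodge decomposition, $H^q(M,L)$ injects into $H^q(X,L)$, which is a summand of $H^q(X,\C_\rho)$. By \eqref{eq:Sigma}, $H^\bullet(M,L)=0$ for $L$ outside an analytic subset $\Theta\subset\hat A$ of codimension at least $g$.

Consider the family, parametrized by $\hat A$, of Dolbeault complexes of $M$ twisted by the Poincar\'e bundle $\mathcal P$. Its index is trivial off $\Theta$, so the Chern character of the index vanishes in $H^{2i}(\hat A,\Q)$ for $i<g$. By the index theorem for families \cite{AS71}, this component equals
\[
\frac1{(2i)!}\int_M\td_{m-i}(M)\,c_1(\mathcal P)^{2i}.
\]
The class $c_1(\mathcal P)\in H^1(A)\otimes H^1(\hat A)$ is a perfect pairing, and hence so is $c_1(\mathcal P)^{2i}\in H^{2i}(A)\otimes H^{2i}(\hat A)$. This proves the first claim. For \eqref{eq:c1c2}, take $M=X$ and $i=g-1$, and use $\td_3=c_1c_2/24$.
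\end{proof}

\subsection{Torus actions}
Let $\nu\colon Y\to A$ be a morphism to a torus and let $F\subset A$ be a subtorus. We say that $F$ \emph{lifts to} $Y$ if a torus $\tilde F$ acts on $Y$ so that $\nu$ is equivariant with respect to an isogeny $\tilde F\to F$.

\begin{lemma}\label{lem:split}
Let $Y$ be a normal compact variety to which $F$ lifts. Then there is an isogeny $A'\to A$ with $\tilde F\subset A'$ such that every component $Y'$ of $Y\times_AA'$ has the form
\[
Y'=T\times_BA',\qquad B=A'/\tilde F,\quad T=Y'/\tilde F.
\]
We have $\kappa(T)=\kappa(Y)$. If $Y$ is a K\"ahler manifold, then so is $T$.
\end{lemma}
\begin{proof}
Write $\pi_1(A)=\pi_1(F)\oplus\Lambda$, and let $A'$ correspond to $\pi_1(\tilde F)\oplus\Lambda$. The diagonal action of $\tilde F$ on $Y'$ is free, and preimages of local sections of $A'\to B$ are slices for it. This gives the description of $Y'$. The canonical bundle of a principal torus bundle is pulled back from the base, which gives $\kappa(T)=\kappa(Y')=\kappa(Y)$. Fiber integration of a power of a K\"ahler form gives the last claim.
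\end{proof}

\begin{lemma}\label{lem:action}
Let $M$ be a compact K\"ahler manifold with a morphism $b\colon M\to A$ to a torus. Let $M\dashrightarrow T$ be a dominant meromorphic map to a compact variety. Suppose that its very general fiber is bimeromorphic to a torus and is mapped generically finitely onto a translate of $F\subset A$.
\begin{enumerate}
\item $F$ lifts to the Stein factorization of $b$.
\item If $b$ is the Albanese morphism and $M$ is minimal, then $F$ lifts to $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $T$ is smooth. Then $b$ induces a morphism $T\to A/F$, and $Q=T\times_{A/F}A$ is a principal $F$-bundle over $T$. Let $M^\sharp\to Q$ be the finite part of the Stein factorization of a resolution of $M\dashrightarrow Q$. It is bimeromorphic to $M$.

A very general fiber of $M^\sharp\to T$ is normal, finite over $F$, and bimeromorphic to a torus. So it is a torus, \'etale over $F$. Hence $M^\sharp\to Q$ is \'etale over the preimage of a dense Zariski open subset of $T$. The action of the vector group $\mathrm{Lie}(F)$ on $Q$ lifts to this covering space, and it extends to $M^\sharp$ by normality. The lattice of $F$ acts through the finite group $\Aut(M^\sharp/Q)$. So $F$ lifts to $M^\sharp$. The action descends to the Stein factorization of $M^\sharp\to A$, which is that of $b$. This proves (i).

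In (ii), $\tilde F$ acts on $M$ by bimeromorphic maps that cover translations of $A$. As $K_M$ is nef over $A$, the negativity lemma shows that these maps are isomorphisms in codimension one (cf.~\cite[Lem.~4.3]{Kol89}). So $\tilde F$ acts on $H^2(M,\Z)/\text{torsion}$. This action is trivial, because $\tilde F$ is divisible and $\mathrm{GL}_r(\Z)$ is residually finite.

A bimeromorphic map that is an isomorphism in codimension one and preserves a K\"ahler class is biholomorphic \cite[Cor.~3.3]{Fuj81}. The automorphisms fixing a K\"ahler class form a group with finitely many components \cite{Fuj78b}. Thus $\tilde F$ maps to $\Aut^0(M)$. Since $M$ is not uniruled, $\Aut^0(M)$ is a torus and $\Aut^0(M)\to A$ has finite kernel \cite{Fuj78b}. Its image contains $F$, which proves (ii).
\end{proof}

If $c_1(M)=0$ in $H^2(M,\R)$, then holomorphic vector fields and 1-forms on $M$ are parallel for a Ricci-flat metric. So $\Aut^0(M)\to\Alb(M)$ is an isogeny. We need the following relative version, cf.~\cite{Pie26}.

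\begin{lemma}\label{lem:pencil}
Let $X$ be minimal and let $u\colon X\to\Gamma$ be a surjective morphism with connected fibers onto a smooth curve. Suppose that the smooth fibers $X_c$ have $c_1(X_c)=0$, and let $F$ be the subtorus of which $a(X_c)$ is a translate. Then $F$ lifts to $X$.
\end{lemma}
\begin{proof}
Let $X^\circ\to\Gamma^\circ$ be the union of the smooth fibers. We have
\[
H^0(X_c,T_{X_c})=H^0(X_c,\Omega^1_{X_c})^\vee=H_1(X_c,\R),
\]
and flat sections of the local system on the right give holomorphic vertical vector fields on $X^\circ$. Let $I\subset H_1(X_c,\Q)$ be the space of monodromy invariants. By the global invariant cycle theorem and semisimplicity \cite[\S4]{Del71}, which hold for K\"ahler total spaces, $I$ is a Hodge substructure that maps isomorphically onto $H_1(F,\Q)\subset H_1(X,\Q)$.

We obtain a holomorphic action of $I_\R\cong\mathrm{Lie}(F)$ on $X^\circ$ that covers the translations. A lattice vector acts with finite order on every fiber, hence on $X^\circ$ by Baire's theorem. So $F$ lifts to $X^\circ$, and we may assume that $\tilde F$ acts effectively.

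A general orbit is free and has trivial normal bundle, so its small deformations are orbits. Let $T$ be the component of the Barlet space of $X$ that contains the general orbits. Its members lie in fibers of $u$. The orbit cycles form an analytic subset of the part of the Barlet space over $\Gamma^\circ$, because $X^\circ/\tilde F$ is proper over $\Gamma^\circ$. Thus the general member of the compact variety $T$ is an orbit. This gives a meromorphic map $X\dashrightarrow T$ to which Lemma \ref{lem:action} (ii) applies.
\end{proof}

\subsection{Elliptic fibrations}\label{sec:elliptic}
Let $p\colon X\to P$ be a proper surjective morphism of complex manifolds with connected one-dimensional fibers. Suppose that the general fiber is elliptic and that $K_X$ is nef on the fibers. Let $\Delta_1,\dots,\Delta_r$ be the divisorial components of the set of critical values. The fiber over a general point of $\Delta_i$ is on Kodaira's list. Let $e_i$ be its Euler characteristic and $m_i$ its multiplicity, and put
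\[
\Delta=\sum e_i\Delta_i,\qquad L=K_P+\frac1{12}\Delta+\sum\Bigl(1-\frac1{m_i}\Bigr)\Delta_i.
\]
Every $\Delta_i$ has positive coefficient in $L-K_P$. In rational cohomology we have
\begin{equation}\label{eq:elliptic}
K_X=p^*L,\qquad p_*c_2(X)=\Delta.
\end{equation}
Both identities may be checked after removing a subset of codimension two from $P$. The first is Kodaira's canonical bundle formula, see \cite{Fuj86}. For the second, note that $p_*c_2(X)=p_*c_2(T_X-p^*T_P)$, as $K_X$ is a pullback. This class is localized on the critical values, and its multiplicity along $\Delta_i$ is the jump $e_i$ of the Euler characteristic \cite[Ex.~14.1.5]{Ful98}.

Let $b_i$ be the pole order of the $j$-invariant along $\Delta_i$. Kodaira's list shows that
\begin{equation}\label{eq:list}
0\leq e_i-b_i\leq10,\qquad\text{and}\qquad e_i=b_i\ \text{ if }m_i>1.
\end{equation}

\subsection{Two results on Kodaira dimension and Chern classes}
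\begin{theorem}\label{thm:Wang}\cite[Thm.~24]{Kaw81}, \cite{Wan21}
Let $M$ be a compact K\"ahler manifold. If $\kappa(M)=0$, then its Albanese morphism is surjective with connected fibers. If $M$ maps onto a torus with connected general fiber $M'$, then $\kappa(M)\geq\kappa(M')$.
\end{theorem}

\begin{theorem}\label{thm:Miyaoka}\cite[Thm.~1.1]{Miy87}
Let $T$ be a projective variety of general type with terminal singularities and nef canonical divisor, and let $k=\dim T\geq2$. Then $(3c_2(T)-K_T^2)\cdot H_1\cdots H_{k-2}\geq0$ for all nef divisors $H_i$.
\end{theorem}

\section{Bimeromorphic geometric aspects}\label{sec:mmp}
In Sections \ref{sec:mmp}--\ref{sec:surfaces}, $W$ is an admissible space of dimension $g=n-2\geq1$. Let $X\to Y\to A$ be the Stein factorization of $a$, let $S$ be a general fiber of $X\to Y$, and put $d=\dim S$. By Lemma \ref{lem:transverse} (i) we have $d\leq2$, and if $d\leq1$, then all fibers have dimension at most one. We make the following assumption throughout these sections.

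\begin{assumption}\label{ass}
The number $d$ does not decrease on any finite \'etale cover of $X$. If $d=2$, then $Ra_*\C_X$ is a direct sum of shifts of $\C_A$.
\end{assumption}

This holds after a finite \'etale cover. Indeed, first choose a cover for which $d$ is minimal. If $d=2$, then $Ra_*\C_X$ is a sum of shifted local systems of finite order by Lemma \ref{lem:transverse} (ii). In particular $Y\to A$ is \'etale, so $Y=A$. Now pull back along an isogeny $A'\to A$ that trivializes these local systems. The new Albanese torus has dimension $g$ by Lemma \ref{lem:transverse} (i), so it is $A'$.

\begin{lemma}\label{lem:d2}
Suppose $d=2$.
\begin{enumerate}
\item The morphism $a$ is flat with irreducible fibers, and $b_1(S)=0$.
\item The maps $H_2(X_y,\Q)\to H_2(X,\Q)$ are injective and all have the same image. The class of any curve in any fiber lies in the image of $\NS(S)_\Q$.
\item The set $R\subset A$ over which the fibers are non-reduced has codimension at least two.
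\item Every class in $\NS(S)_\Q$ is the restriction of a $\Q$-line bundle on $X$. If $S$ is projective, then $a$ is a projective morphism.
\end{enumerate}
\end{lemma}
\begin{proof}
All fibers have pure dimension 2 and the same rational cohomology as $S$, and $b_1(X)=b_1(A)+b_1(S)$. This gives (i). It also shows that
\[
0\to H^2(A,\Q)\to H^2(X,\Q)\to H^2(X_y,\Q)\to0
\]
is exact for all $y$. As $H_2(S,\Q)\to H_2(X,\Q)$ is a morphism of Hodge structures, (ii) follows.

(iii) Suppose that $R$ contains a divisor, and restrict to a general disc transversal to it. We get a smooth threefold over the disc such that every point of the central fiber is critical. By A'Campo's theorem \cite{AC75}, the Lefschetz number of the monodromy is zero. But the monodromy is trivial and $e(S)>0$.

(iv) The map $\lambda\mapsto a_*(\lambda\cdot c_2(X))/e(S)$ is a morphism of rational Hodge structures $H^2(X,\Q)\to H^2(A,\Q)$ and a left inverse of $a^*$. Its kernel is isomorphic to $H^2(S,\Q)$, which gives the first claim.

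If $S$ is projective, we can write $\alpha=\lambda+\tau+a^*\beta$, where $\lambda$ and $\tau$ lie in this kernel tensored with $\R$, $\lambda|_S\in\NS(S)_\R$, and $\tau|_S\perp\NS(S)$. After perturbing $\alpha$ we may assume that $\lambda$ is rational. By (ii), $\lambda\cdot C=\alpha\cdot C>0$ for all curves $C$ in fibers. By the Hodge index theorem, $\lambda^2\cdot X_y=\lambda^2\cdot S\geq\alpha^2\cdot S>0$. So $\lambda$ is ample on every fiber by the Nakai--Moishezon criterion.
\end{proof}

For $d=2$ we write $A^\circ=A\setminus R$.

\begin{lemma}\label{lem:blowdown}
Let $G\subset X$ be a smooth connected divisor that is a $\PP^1$-bundle over a manifold $Z$ and has degree $-1$ on the fibers. Suppose that the induced map $Z\to A$ is finite. Then $X$ is the blow-up of a compact K\"ahler manifold $X_1$ along $Z$. The space $W$ is admissible on $X_1$, and Assumption \ref{ass} holds for $X_1$. Moreover, $Z$ is a torus and $W\cong H^0(Z,\Omega^1_Z)$.
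\end{lemma}
\begin{proof}
The blow-down $\sigma\colon X\to X_1$ exists by \cite{FN72}, and $a$ descends to $a_1\colon X_1\to A$. The pushforward of a K\"ahler form is a K\"ahler current that is smooth off $Z$. As $Z\to A$ is finite, $\sigma_*\alpha+Nh$ restricts to a K\"ahler class on $Z$ for $N\gg0$. By \cite[Prop.~3.3]{DP04}, it is a K\"ahler class on $X_1$.

We have $Ra_*\C_X=Ra_{1*}\C_{X_1}\oplus a_{1*}\C_Z[-2]$, and likewise on covers. This gives the claims on $X_1$. By Lemma \ref{lem:transverse} (ii), $a_1(Z)$ is a translate of a subtorus $F$ with $W\cong H^0(F,\Omega^1_F)$, and $a_{1*}\C_Z$ is a local system on it. Hence $Z\to a_1(Z)$ is \'etale.
\end{proof}

The next two lemmas produce such divisors.

\begin{lemma}\label{lem:curves}
Let $c\colon X\to X^*$ be a surjective morphism onto a normal variety, with connected fibers of dimension at most one. Suppose that the general fiber is a point or has positive genus, and that $c$ contracts a $K_X$-negative curve. Then $X$ contains a smooth divisor $G$ that is a $\PP^1$-bundle over a manifold $Z$ and has degree $-1$ on the fibers, such that $c|_G$ factors through a finite map $Z\to X^*$.
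\end{lemma}
\begin{proof}
Let $C'$ be a closed subspace of $X$ supported on $K_X$-negative curves in a fiber $c^{-1}(y)$. We claim that $H^1(C',K_X)=0$.

If $c$ is bimeromorphic, put $D=0$. Otherwise $c^{-1}(y)$ supports a limit of general fibers, so it has a component on which $K_X$ has non-negative degree. Let $D$ be a local hypersurface that meets $c^{-1}(y)$ only in a general point of this component. Over a small neighborhood of $y$, the divisor $D$ is closed, and it is relatively nef and big. In both cases $R^1c_*\OO(K_X+D)=0$ near $y$ by relative Kawamata--Viehweg vanishing \cite[Thm.~3.7]{Nak87}. As $R^2c_*$ vanishes on coherent sheaves and $D\cap C'=\emptyset$, the claim follows.

For reduced and connected $C'$ we get $0\leq\chi(K_X|_{C'})=K_X\cdot C'+1-p_a(C')$. So every contracted $K_X$-negative curve $C$ is a smooth rational curve with $K_X\cdot C=-1$, and distinct such curves are disjoint. The claim for the first infinitesimal neighborhood of $C$ gives $H^1(C,N_C^\vee(-1))=0$. Since $\deg N_C=-1$, this means $N_C=\OO^{n-2}\oplus\OO(-1)$.

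Choose such a curve $C$ of minimal volume. Every limit of deformations of $C$ has a contracted $K_X$-negative component, so it is integral. Hence the deformations of $C$ are parametrized by a compact manifold $Z$ of dimension $n-2$. The universal family maps injectively to $X$, and it is immersed because non-zero sections of $N_C$ have no zeros. Its image is the required divisor.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $G\subset X$ be a prime divisor with a surjective morphism $G\to Z$ onto a manifold, all of whose fibers have dimension one. Suppose that the general fiber is a smooth rational curve $C$ with $K_X\cdot C=-1$ that has minimal volume among $K_X$-negative rational curves. Then $G\to Z$ is a $\PP^1$-bundle and $G\cdot C=-1$.
\end{lemma}
\begin{proof}
As $G$ is Cohen--Macaulay, $G\to Z$ is flat with Cohen--Macaulay fibers. Each fiber has a $K_X$-negative rational component, so it is integral by minimality. It has $\chi(\OO)=1$, so it is $\PP^1$. Adjunction gives $G\cdot C=-1$.
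\end{proof}

\begin{proposition}\label{prop:mmp}
Suppose $S\not\cong\PP^1$. After finitely many blow-downs as in Lemma \ref{lem:blowdown}, one of the following holds.
\begin{enumerate}
\item $X$ is minimal.
\item $d=2$, and there is a contraction $c\colon X\to X^*$ over $A$ of a $K_X$-negative extremal ray. Either $S=\PP^2$ and $X^*=A$, or $S$ is a Hirzebruch surface, $c|_S$ is a ruling, and all fibers of $c$ have dimension one.
\end{enumerate}
\end{proposition}
\begin{proof}
Each blow-down decreases $b_2(X)$, so it suffices to find one when neither (i) nor (ii) holds. For $d\leq1$, apply Lemma \ref{lem:curves} to $X\to Y$.

Let $d=2$, and suppose first that $S$ is projective. Then $a$ is projective. The cone and contraction theorems for projective morphisms of complex spaces \cite[Thm.~4.12]{Nak87} give a contraction $c\colon X\to X^*$ over $A$ of a $K_X$-negative extremal ray. By Lemma \ref{lem:d2}, the contracted curves have proportional classes in $\NS(S)_\Q$.

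Let $H$ be the pullback of a relatively ample line bundle on $X^*$. The numbers $H^2\cdot X_y$ and $H\cdot\alpha\cdot X_y$ do not depend on $y$, and $X_y$ is irreducible. So $k=\dim c(X_y)$ does not depend on $y$. If $k=2$, then $c$ is bimeromorphic and each $X_y$ contains only finitely many contracted curves. So Lemmas \ref{lem:curves} and \ref{lem:blowdown} apply. If $k\leq1$, then $c|_S$ is a Mori fiber space, and we are in case (ii) because $b_1(S)=0$.

Suppose now that $S$ is not projective. Then $\NS(S)$ is negative semi-definite. If $S$ is a minimal surface, then $K_S^2=0$, so $K_S$ is orthogonal to $\NS(S)$. In this case $X$ is minimal by Lemma \ref{lem:d2} (ii).

Otherwise, let $C\subset X$ be a $K_X$-negative rational curve of minimal volume. It moves in an irreducible compact family $\mathcal H$ of dimension at least $g$, whose members are integral by minimality. A non-zero holomorphic 2-form on $S$ extends to a holomorphic 2-form $\eta$ on $X$, and $\int_{X_y}\eta\wedge\bar\eta>0$ for all $y$. So no fiber is uniruled, and $\mathcal H\to A$ is finite, hence surjective. In a smooth fiber, a member of $\mathcal H$ is a $(-1)$-curve, and it is determined by its class by Lemma \ref{lem:d2} (ii). Hence the members of $\mathcal H$ sweep out a prime divisor $G$ such that Lemma \ref{lem:flat} applies to $G\to A$.
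\end{proof}

\begin{lemma}\label{lem:P1}
Let $d=2$. Suppose that $a$ factors as $X\stackrel{p}{\to}P\stackrel{\pi}{\to}A$, where $P$ is normal, $p$ is surjective with one-dimensional fibers, and the general fiber of $\pi$ is $\PP^1$. Then $\pi$ is a $\PP^1$-bundle over $A^\circ$.
\end{lemma}
\begin{proof}
The fibers $P_y=p(X_y)$ are irreducible curves. Let $y\in A^\circ$ and let $x\in X_y$ be general. Then $a$ is smooth at $x$, and $dp$ has rank $g+1$ at $x$. So a general germ of a $(g+1)$-dimensional submanifold through $x$ embeds into $P$. As $P$ is normal of the same dimension, this is a local isomorphism. Hence $\pi$ is smooth at $p(x)$.

Over a small ball $U\ni y$, choose disjoint sections $\sigma_0$, $\sigma_\infty$ of $\pi$ through two such points. The direct image of $\OO(\sigma_\infty-\sigma_0)$ has rank one. So there is a meromorphic function on $P_U$ with divisor $\sigma_0-\sigma_\infty+D$, where $D$ is vertical. The fibers of $\pi$ are irreducible and generically reduced, so $D$ is pulled back from $U$, and we may assume $D=0$. The function then defines a finite bimeromorphic morphism $P_U\to\PP^1\times U$, which is an isomorphism.
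\end{proof}

\begin{definition}
A manifold $Q$ is \emph{standard} if $Q=T\times_BA'$, where $A'\to B$ is the quotient of a torus by a subtorus and $T$ is a compact K\"ahler manifold with $\dim T\leq2$ and $e(T)\neq0$.
\end{definition}
In all applications, $A'$ is isogenous to $A$ and a cover of $X$ maps onto $Q$ over $A$. A form on $A'$ that vanishes on the fibers of $Q\to T$ comes from $B$. So $W$ restricts injectively to these fibers by Lemma \ref{lem:transverse} (iii).

\section{Albanese fibers of general type}
In this section, a point counts as a variety of general type.

\begin{lemma}\label{lem:Iitaka}
Let $M$ be a compact K\"ahler manifold with $\kappa(M)\geq0$. Let $b\colon M\to A$ be a morphism to a torus such that the general fiber of its Stein factorization is of general type. Then the Iitaka fibration of $M$ satisfies the hypothesis of Lemma \ref{lem:action} for a subtorus $F$ of dimension $\dim M-\kappa(M)$.
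\end{lemma}
\begin{proof}
Let $M_\tau$ be a smooth model of a very general fiber of the Iitaka fibration. Then $\kappa(M_\tau)=0$, so $M_\tau\to\Alb(M_\tau)$ is surjective with connected fibers. These fibers are contracted by $b$, and they cover $M$ as $\tau$ varies. A subvariety through a very general point of a variety of general type is of general type. So the general fiber of $M_\tau\to\Alb(M_\tau)$ is of general type, and it is a point by Theorem \ref{thm:Wang}.

For the same reason, $b$ cannot contract a covering family of positive-dimensional subvarieties bimeromorphic to tori. So $\Alb(M_\tau)\to A$ is finite. Its image is a translate of a subtorus $F$, which is determined by the image of $H_1(M_\tau,\Q)$ and so does not depend on $\tau$.
\end{proof}

\begin{proposition}\label{prop:gt}
If $X$ is minimal and $S$ is of general type, then a finite \'etale cover of $X$ is standard.
\end{proposition}
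\begin{proof}
We have $\kappa(X)\geq0$. For $d=2$ this follows from Theorem \ref{thm:Wang}. For $d\leq1$ the sheaf $a_*\OO(K_X)$ is non-zero. By \cite[Thm.~A]{PPS17} it is a direct sum of pullbacks of M-regular sheaves twisted by torsion line bundles. So some twist of $K_X$ by a torsion line bundle has a section.

By Lemmas \ref{lem:Iitaka}, \ref{lem:action} and \ref{lem:split}, $X$ has a finite \'etale cover $X'=T\times_BA'$, where $T$ is a K\"ahler manifold of general type. Put $k=\dim T$. Then $T$ is projective, and so is $B$, since it is generated by the image of $T$. Every rational curve in $T$ lifts to a fiber of $X'\to A'$. So $K_T$ is nef by the cone theorem.

Suppose $k\geq3$. Let $h_B$ be an ample class on $B$, and apply \eqref{eq:c1c2} to $X'$ with $\beta=h_B^{k-3}h^{n-k}$. The Chern classes of $X'$ are pulled back from $T$, so $K_T\cdot c_2(T)\cdot h_B^{k-3}=0$. The fibers of $T\to B$ have dimension at most 2. So a general complete intersection of class a multiple of $h_B^{k-3}$ is non-empty, and $K_T$ is nef and big on it. Theorem \ref{thm:Miyaoka} gives
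\[
0=3K_T\cdot c_2(T)\cdot h_B^{k-3}\geq K_T^3\cdot h_B^{k-3}>0,
\]
a contradiction. Thus $k\leq2$, and then $e(T)\neq0$.
\end{proof}

\section{Albanese fibers of dimension 1}
\begin{proposition}\label{prop:base}
Let $d=1$. After a finite \'etale cover of $X$, the variety $Y$ is a torus or a standard principal torus bundle over a curve of genus at least 2. Moreover, $Y\to A$ is an embedding.
\end{proposition}
\begin{proof}
Apply Lemmas \ref{lem:Iitaka} and \ref{lem:action} (i) to a resolution of $Y$, and then apply Lemma \ref{lem:split}. We obtain a finite \'etale cover $Y'=T\times_BA'$ of $Y$, where $T$ is normal, of general type, and finite over $B$. As above, $T$ and $B$ are projective. Put $X'=X\times_YY'$. By Assumption \ref{ass}, the Albanese morphism of $X'$ contracts the fibers of $X'\to Y'$, so $Y'$ is its Stein factorization.

Suppose $k=\dim T\geq2$. Let $T^{min}\to B$ be a minimal model of $T$ \cite{BCHM10}, and let $\hat T\to T^{min}$ be a resolution that is an isomorphism over the smooth locus. Apply Lemma \ref{lem:transverse} (iv) to $X'$, with $M=\hat T\times_BA'$, $i=g-1$ and $\beta=h_B^{k-2}h^{g+1-k}$ for a very ample class $h_B$. This gives
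\[
(K_{\hat T}^2+c_2(\hat T))\cdot h_B^{k-2}=0.
\]
A general complete intersection surface of class $h_B^{k-2}$ misses the singular locus of $T^{min}$, which has codimension at least 3. So the same equation holds on $T^{min}$. There $K^2\cdot h_B^{k-2}>0$, and $c_2\cdot h_B^{k-2}>0$ by Theorem \ref{thm:Miyaoka}. This is a contradiction.

Hence $T$ is a point or a smooth curve of genus at least 2. Then $Y'$ embeds into $\Alb(T)\times A'$, and therefore into $\Alb(Y')=\Alb(X')$.
\end{proof}

In the rest of this section, $Y$ is as in Proposition \ref{prop:base}, and $p\colon X\to Y$ is the projection. It is flat.

\subsection{Rational fibers}
\begin{proposition}\label{prop:conic}
If $S\cong\PP^1$, then after a finite \'etale cover and finitely many blow-downs as in Lemma \ref{lem:blowdown}, $X$ is a $\PP^1$-bundle over a standard manifold.
\end{proposition}
\begin{proof}
The simple summands of $Rp_*\C_X$ with support $Y$ are constant. By Lemma \ref{lem:transverse} (ii), the others are local systems of finite order on translates of $g$-dimensional subtori. We pull back along an isogeny of $A$ that makes them constant. The base $Y$ remains standard.

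Let $D\subset Y$ be a prime divisor over whose general point the fiber is reducible. On a dense open subset of $D$, the sheaf $R^2p_*\C$ is the permutation local system on the components of the fibers, and it has rank at least 2. So $D$ is the support of a summand, and this local system is constant. Therefore:
\begin{itemize}
\item[$(*)$] Every such $D$ is smooth, and every prime divisor $G\subset X$ over $D$ has irreducible general fiber over $D$.
\end{itemize}
Property $(*)$ is preserved by blow-downs over $Y$.

Suppose that $p$ is not a $\PP^1$-bundle. Then some fiber is not integral. So a $K_X$-negative rational curve $C$ of minimal volume has smaller volume than $S$. It moves in a compact family of integral curves of dimension at least $g$. This family is finite over $Y$ and does not dominate $Y$. So it sweeps out a prime divisor $G$ over a prime divisor $D\subset Y$.

Over a general disc transversal to $D$ we get a smooth ruled surface with a singular fiber. This fiber is reducible, and its $K$-negative components are $(-1)$-curves. By $(*)$, Lemma \ref{lem:flat} applies to $G\to D$. We blow down $G$ by Lemma \ref{lem:blowdown} and repeat.
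\end{proof}

\subsection{Elliptic fibers}
\begin{proposition}\label{prop:ell1}
If $X$ is minimal and $S$ is an elliptic curve, then a finite \'etale cover of $X$ is standard.
\end{proposition}
\begin{proof}
We use the notation of Section \ref{sec:elliptic} with $P=Y$.

Suppose $\Delta=0$. Then $R^1p_*\Z$ has trivial local monodromy, so it extends from the smooth locus to a local system on $Y$. The $j$-invariant has no poles, so it is constant, and the monodromy is finite. On a finite \'etale cover the monodromy is trivial. By the global invariant cycle theorem, the Albanese morphism of this cover does not contract $S$. This contradicts Assumption \ref{ass}. So we may assume $e_1>0$.

Put $\langle D,D'\rangle=D\cdot D'\cdot h^{g-1}$ for divisors on $Y$. Every prime divisor on $Y$ moves, either by a translation or as a fiber over the base curve. Hence $\langle D,D'\rangle\geq0$ for all prime divisors, with strict inequality if they are distinct and meet. Also, $K_Y$ is numerically zero or a positive multiple of a fiber. By \eqref{eq:c1c2} and \eqref{eq:elliptic} we have $\langle L,\Delta\rangle=0$. Thus
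\[
\langle K_Y,\Delta_1\rangle=0\qquad\text{and}\qquad\langle\Delta_i,\Delta_1\rangle=0\quad\text{for all }i.
\]
If $Y$ is a bundle over a curve $\Gamma$ of genus at least 2, the first equation shows that $\Delta_1$ is a fiber. If $Y$ is a torus, then every translate of $\Delta_1$ is equal to $\Delta_1$ or disjoint from it. So $\Delta_1$ is a fiber of a quotient map $Y\to\Gamma$ onto an elliptic curve. In both cases all $\Delta_i$ are fibers of $Y\to\Gamma$.

By \eqref{eq:elliptic}, the smooth fibers of $X\to\Gamma$ have $c_1=0$. Their images in $A$ have dimension $g$. Lemmas \ref{lem:pencil} and \ref{lem:split} give a cover $X'=T\times_BA'$ with $\dim T=2$. The map $p$ is equivariant, so it induces an elliptic fibration of $T$ with the same fibers as $p$. One of them has Euler characteristic $e_1>0$. Hence $e(T)>0$.
\end{proof}

\section{Albanese fibers of dimension 2}\label{sec:surfaces}
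In this section $d=2$. Recall that $b_1(S)=0$, so that $e(S)>0$.

\subsection{Kodaira dimension 1}
\begin{proposition}\label{prop:ell2}
If $X$ is minimal and $\kappa(S)=1$, then a finite \'etale cover of $X$ is the product of $S$ and a torus.
\end{proposition}
\begin{proof}
The smooth fibers of $a$ are minimal elliptic surfaces over $\PP^1$.

\emph{Step 1. The elliptic fibrations extend to a morphism $p\colon X\to P$ with one-dimensional fibers.}
Let $P$ be the normalization of the component of the Barlet space that contains the elliptic curves of these fibrations. Its members are connected and lie in fibers of $a$. Their components are $K_X$-trivial, as $X$ is minimal. The universal family maps bimeromorphically to $X$. It suffices to show that this map is finite, since it is then an isomorphism.

Suppose that the members parametrized by an irreducible curve in $P$ all pass through a point $x\in X_y$. Let $\Theta$ be the union of $x$ and of the curves common to all of these members. Any other irreducible curve lies in only finitely many of them. By connectedness, there are uncountably many irreducible $K_X$-trivial curves in $X_y$ that meet $\Theta$.

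Let $\tilde S$ be a resolution of $(X_y)_{red}$, and let $N$ be the pullback of $K_X$ to $\tilde S$. As $X_y$ is homologous to $S$, we have $N^2=0$ and $N\cdot\alpha>0$. All but countably many of the above curves have strict transforms of non-negative self-intersection. By the Hodge index theorem, these are numerically proportional to $N$. So they are disjoint from each other and from all other $N$-trivial curves. But they all meet the preimage of $\Theta$, which is a finite union of points and $N$-trivial curves. This is a contradiction.

\emph{Step 2. The discriminant of $p$ is \'etale over $A^\circ$.}
By Lemma \ref{lem:P1}, $P$ restricts to a $\PP^1$-bundle $\pi\colon P^\circ\to A^\circ$. We use the notation of Section \ref{sec:elliptic} for $p$ over $P^\circ$. Put $\xi=-K_{P^\circ}/2$, so that $\pi_*\xi^2=0$. Write a class $D\in H^2(P^\circ,\Q)$ as
\[
D=(\deg D)\,\xi+\pi^*\delta(D),\qquad\delta(D)\in H^2(A^\circ,\Q)=H^2(A,\Q),
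\]
and put $s(D)=\delta(D)\cdot h^{g-1}$. Then
\[
\langle D,D'\rangle:=\pi_*(D\cdot D')\cdot h^{g-1}=s(D)\deg D'+s(D')\deg D.
\]
A non-zero effective divisor on $A^\circ$ extends to $A$, so it has positive degree with respect to $h$. This has three consequences.
\begin{enumerate}[label=(\alph*)]
\item A vertical prime divisor $D$ has $s(D)>0$.
\item Distinct prime divisors have $\langle D,D'\rangle\geq0$.
\item A reduced horizontal divisor $D$ of degree $k\geq2$ has $s(D)\geq0$, with equality only if $D\to A^\circ$ is finite \'etale. Indeed, the discriminant of its local equations is an effective divisor of class $(2k-2)\delta(D)$.
\end{enumerate}
We have $l:=\deg L>0$ and $\deg\Delta=e(S)\geq12$. By \eqref{eq:c1c2} and \eqref{eq:elliptic},
\begin{equation}\label{eq:slope}
0=\langle L,\Delta\rangle=e(S)\,s(L)+l\,s(\Delta).
\end{equation}

Suppose that a prime divisor $\sigma$ has $s(\sigma)=-s_0<0$. By (a) and (c) it has degree 1. By (b), an effective $\Q$-divisor $D$ in which $\sigma$ has coefficient $c$ satisfies $s(D)\geq s_0(\deg D-2c)$. In $\Delta$, replace the polar divisor of $j$ by a general fiber of $j$. This changes no cohomology class. By \eqref{eq:list}, the coefficient of $\sigma$ is now at most 10 in $\Delta$, and it is less than 1 in the effective divisor $L-K_{P^\circ}$ of degree $l+2$. Hence
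\[
s(L)>s_0l,\qquad s(\Delta)\geq s_0(e(S)-20)>-s_0e(S).
\]
This contradicts \eqref{eq:slope}.

So $s\geq0$ on all effective divisors, and \eqref{eq:slope} gives $s(L)=0$. Thus $s(\Delta_i)=0$ for all $i$. By (a), $D=\sum\Delta_i$ is horizontal. Its degree is at least 3. Indeed, if $S\to\PP^1$ had at most two singular fibers, then its period map would lift to a holomorphic map from $\C$ to the upper half plane. Then $j$ would be constant on $S$, and \eqref{eq:list} would give $l<0$. By (c), $D\to A^\circ$ is finite \'etale.

\emph{Step 3. Conclusion.}
We have $\pi_1(A^\circ)=\pi_1(A)$. After an isogeny of $A$, the divisor $D$ is therefore a union of at least three disjoint sections. Three of them give an isomorphism $P^\circ\cong\PP^1\times A^\circ$. The others are graphs of holomorphic functions on $A^\circ$, which are constant.

This isomorphism extends to $P\cong\PP^1\times A$. To see this, let $U\subset A$ be a small ball. As $P\to A$ has one-dimensional fibers, there is a relatively ample effective Cartier divisor $H$ on $P_U$. Its transform $H'$ on $\PP^1\times U$ is also relatively ample. The direct images of $\OO(mH)$ and $\OO(mH')$ on $U$ are reflexive and agree on $U\cap A^\circ$. So they agree on $U$, and taking $\mathrm{Proj}$ gives the claim.

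By \eqref{eq:elliptic}, the smooth fibers of $X\to\PP^1$ have $c_1=0$. They map onto $A$. So $A$ lifts to $X$ by Lemma \ref{lem:pencil}, and Lemma \ref{lem:split} finishes the proof.
\end{proof}

\subsection{Kodaira dimension 0}
\begin{proposition}\label{prop:K3}
If $X$ is minimal and $\kappa(S)=0$, then a finite \'etale cover of $X$ is the product of $S$ and a torus.
\end{proposition}
\begin{proof}
Here $S$ is a K3 or an Enriques surface. The sheaf $N=a_*\OO(2K_X)$ is reflexive of rank one, hence a line bundle. The fibers of $a$ are irreducible, and they are reduced in codimension one. So $a^*N\to\OO(2K_X)$ is an isomorphism. By \eqref{eq:c1c2}, $e(S)\,c_1(N)\cdot\beta=0$ for all $\beta\in H^{2g-2}(A,\C)$. Hence $c_1(X)=0$. So $A$ lifts to $X$, and Lemma \ref{lem:split} applies.
\end{proof}

\subsection{Kodaira dimension $-\infty$}
\begin{proposition}\label{prop:rational}
In case (ii) of Proposition \ref{prop:mmp}, $a$ is smooth, and its fibers are $\PP^2$ or Hirzebruch surfaces.
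\end{proposition}
\begin{proof}
Let $H_S$ be the class of a line if $S=\PP^2$. Otherwise let $H_S$ be a very ample class of degree 1 on the ruling $c|_S$. Put $N=\dim|H_S|$.

Let $y\in A^\circ$ and let $U$ be a small ball around $y$. We first extend $H_S$ to a divisor on $X_U$. The curves of class $H_S$ in the general fibers of $a$ lie in a compact component of the Barlet space, whose general fiber over $A$ is the linear system $\PP^N$. As $a$ is smooth at a general point of $X_y$, we can choose sections $s_1,\dots,s_N\colon U\to X$ whose values at some general point of $U$ are in general position. The members that lie over some $u\in U$ and contain $s_1(u),\dots,s_N(u)$ form an analytic set. It is proper over $U$ and has a single point over a general $u$. Its component dominating $U$ sweeps out a divisor $H\subset X_U$ of class $H_S$ on the general fiber.

Suppose $S=\PP^2$. Then $H$ is ample on the integral surface $X_y$, we have $H^2\cdot X_y=1$, and $h^0(X_y,H)\geq3$ by semicontinuity. So $X_y\cong\PP^2$ by \cite[Thm.~1.1]{KO73}.

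Suppose that $S$ is a Hirzebruch surface. By Lemma \ref{lem:P1}, $X^*$ is a $\PP^1$-bundle over $A^\circ$, so $c$ is flat there. By Lemma \ref{lem:d2} (ii), every curve in $X_y$ contracted by $c$ is homologous in $X_U$ to a positive multiple of the ruling. So $H$ has positive degree on it. As $H$ has degree 1 on the fibers of $c$, these are integral, hence isomorphic to $\PP^1$. So $X_y$ is a Hirzebruch surface.

It remains to show that $A^\circ=A$. Let $y\in A$, let $U\ni y$ be a small ball, and put $U^\circ=U\setminus R$. Then $U^\circ$ is simply connected. The group $H^3(U^\circ,\Z)\cong H^4(U,U^\circ;\Z)$ is free on the components of $R\cap U$ of codimension two. The Leray spectral sequence of the smooth fibration over $U^\circ$ gives an exact sequence
\[
H^2(X_U,\Z)=H^2(X_{U^\circ},\Z)\longrightarrow H^2(S,\Z)\longrightarrow H^3(U^\circ,\Z).
\]
The first map is surjective over $\Q$, hence surjective. So there are two integral classes on $X_U$ whose product has degree 1 on $S$. If $X_y$ has multiplicity $m$, then $[S]=m[(X_y)_{red}]$ in $H_4(X_U,\Z)$. Hence $m=1$. As $X_y$ is Cohen--Macaulay, it is reduced.
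\end{proof}

\section{Examples}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $V_0$ be a smooth projective threefold and let $E$ be an elliptic curve.

\emph{The construction.}
Blow up a point of $V_0$, and let $\Gamma$ be a smooth cubic in the exceptional plane $\Pi$. Let $H$ be the hyperplane class on $\Gamma$, and let $\eta\in\Pic^0(\Gamma)$ have order 2. Choose distinct points $p_1,\dots,p_{12}\in\Gamma$ with $\sum p_i\sim4H+\eta$. Blow up twelve disjoint smooth curves transversal to $\Pi$, where the $i$-th curve meets $\Gamma$ exactly in $p_i$.

The strict transform of $\Gamma$ has normal bundle $3H-\sum p_i=-H+\eta$ in the strict transform of $\Pi$. The normal bundle of the latter restricts to $-H$. Since $H^1(\Gamma,\eta)=0$, the normal bundle of $\Gamma$ in the threefold is $\OO(-H)\otimes(\OO\oplus\eta)$. Let $V$ be the blow-up along $\Gamma$. Its exceptional divisor is
\[
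G=\PP(\OO\oplus\eta)=(\tilde\Gamma\times\PP^1)/\mu_2.
\]
Here $\tilde\Gamma\to\Gamma$ is the double cover defined by $\eta$, and $\mu_2$ acts by a translation on $\tilde\Gamma$ and by $z\mapsto-z$ on $\PP^1$. As $G$ maps to a point of $V_0$, the map $\pi_1(G)\to\pi_1(V)=\pi_1(V_0)$ is trivial.

The function $z^2$ defines a morphism $G\to\PP^1$ with double fibers over $0$ and $\infty$. Choose a double cover $E\to\PP^1$ that is unramified over these two points, and put
\[
Z=G\times_{\PP^1}E\subset V\times E,\qquad X=\mathrm{Bl}_Z(V\times E).
\]
Then $Z=(\tilde\Gamma\times D)/\mu_2$, where $D\to E$ is a double cover branched at four points. So $Z$ is a smooth surface, and $Z\to E$ is an elliptic fibration with four double fibers. Surfaces of this kind appear in \cite{DJL17} and are the centers used in \cite{CKSW26b}.

\emph{Condition $(C_1)$ holds.}
Every connected finite \'etale cover of $X$ is dominated by one of the form $X'=\mathrm{Bl}_{Z'}(V'\times E')$, where $V'\to V$ and $E'\to E$ are finite \'etale. Here $Z'$ is a disjoint union of copies of $Z\times_EE'$. Translations act trivially on cohomology, so
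\[
H^\bullet(Z\times_EE',\C)=H^\bullet(\tilde\Gamma,\C)\otimes H^\bullet(D\times_EE',\C)^{\mu_2}=H^\bullet(\tilde\Gamma,\C)\otimes H^\bullet(E',\C).
\]
By the blow-up formula, $H^\bullet(X',\C)$ is a free module over $H^\bullet(E',\C)$. Hence the Aomoto complex of a non-zero holomorphic 1-form from $E$ is exact on $X'$. The complex of the given cover is a direct summand of it, so it is exact too.

\emph{Condition $(B_1)$ fails.}
Suppose that $X\to S^1$ is a $C^\infty$-fiber bundle, and let $X_k\to X$ be the pullback of the cover of $S^1$ of degree $k$. The manifolds $X_k$ are bundles over $S^1$ with the same fiber. So their Betti numbers with coefficients in $\mathbb F_2$ are bounded.

The class of $X\to S^1$ restricts on $Z$ to a class pulled back from $E$, because $\pi_1(G)\to\pi_1(V)$ is trivial. Hence $X_k$ is a blow-up with center $Z_k=Z\times_EE_k$, where $E_k\to E$ is a possibly disconnected \'etale cover of degree $k$. The fibration $Z_k\to E_k$ has $4k$ double fibers. The fundamental group of a component of $Z_k$ with $r$ double fibers surjects onto the orbifold fundamental group of its base, and hence onto $\mathbb F_2^{r+1}$. Thus
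\[
b_3(X_k;\mathbb F_2)\geq b_1(Z_k;\mathbb F_2)\geq4k,
\]
a contradiction.

\emph{General $(n,g)$.}
Take $V_0=\PP^3$ and $M=X\times A\times\PP^{n-g-3}$, where $A$ is an abelian variety of dimension $g-1$. Then $\dim M=n$ and $b_1(M)=2g$. The argument above shows that $W=H^0(M,\Omega^1_M)$ satisfies $(C_g)$.

Suppose that there is a submersion $M\to(S^1)^{2g-1}$. The pullback of $H^1((S^1)^{2g-1},\Q)$ has codimension one in $H^1(M,\Q)$, so it meets $H^1(E,\Q)$ non-trivially. Hence $M$ fibers over $S^1$ with a class pulled back from $E$. The associated cyclic covers have unbounded Betti numbers over $\mathbb F_2$, as before. This is a contradiction.
\end{proof}

\section{Main result}
\begin{theorem}\label{thm:precise}
Let $X$ be a compact K\"ahler manifold of dimension $n\geq3$, and let $W\subset H^0(X,\Omega^1_X)$ be an admissible subspace of dimension $n-2$. Then the conclusion of Theorem \ref{thm:structure} holds, and $Q$ can be chosen standard.
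\end{theorem}
By Lemma \ref{lem:admissible} (i), this contains Theorem \ref{thm:structure}.
\begin{proof}
Pass to a cover on which Assumption \ref{ass} holds. If $S\cong\PP^1$, then Propositions \ref{prop:base} and \ref{prop:conic} give case (a) of Theorem \ref{thm:structure} (iii).

Otherwise we blow down as in Proposition \ref{prop:mmp}. In case (ii) of that proposition, Proposition \ref{prop:rational} gives case (b), with $Q=A$ and $T$ a point. In case (i), $X$ is minimal and hence not uniruled. Then a finite \'etale cover of $X$ is standard:
\begin{itemize}
\item by Proposition \ref{prop:gt}, if $S$ is a point or of general type;
\item by Propositions \ref{prop:base} and \ref{prop:ell1}, if $S$ is an elliptic curve;
\item by Propositions \ref{prop:ell2} and \ref{prop:K3}, if $S$ is a surface with $\kappa(S)\in\{0,1\}$.
\end{itemize}

Finally, we pull this last cover back along the blow-downs. By Lemma \ref{lem:blowdown}, each center is a torus whose space of holomorphic 1-forms is the isomorphic image of $W$. Its preimage in a finite \'etale cover is a disjoint union of tori with the same property. This gives (i) of Theorem \ref{thm:structure}. Property (ii) holds because $Q$ is standard, as noted at the end of Section \ref{sec:mmp}.
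\end{proof}

\end{document}
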